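\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,tikz}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\Grnp}{\mathcal G^{(r)}(n,p)}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}

\title{Powers of Hamilton cycles and tight Hamilton cycles in random (hyper)graphs: a short constructive proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenadov and \v Skori\'c gave randomized quasi-polynomial algorithms which asymptotically almost surely find the $k$th power of a Hamilton cycle in $\Gnp$ for $p^k\ge C\log^8n/n$, and a tight Hamilton cycle in the random hypergraph $\Grnp$ for $p\ge C\log^8n/n$. We give one short proof of both results. It works with $\log^5n$ in place of $\log^8n$, and the algorithm is deterministic and polynomial.

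The proof uses absorbers, and the main simplification is in the Connecting Lemma. We make the connections greedily, in a single pass. The analysis rests on the observation that Janson's inequality, applied to $s$ pairs of ends at once, bounds the $s$th moment of the conditional probability that one pair cannot be connected.
\end{abstract}

\section{Introduction}

Let $\Grnp$ be the random $r$-uniform hypergraph (\emph{$r$-graph}) on $[n]$ in which every $r$-set is an edge independently with probability $p$, and write $\Gnp$ when $r=2$. We are interested in two generalisations of a Hamilton cycle, each given by a cyclic ordering of all the vertices. In the \emph{$k$th power of a Hamilton cycle} in a graph, any $k+1$ consecutive vertices form a clique. In a \emph{tight Hamilton cycle} in an $r$-graph, any $r$ consecutive vertices form an edge.

It is known when these structures appear. The threshold for the $k$th power is $n^{-1/k}$. For $k\ge3$ this follows from a theorem of Riordan \cite{Rio}, as noted by K\"uhn and Osthus \cite{KO}. For $k=2$ it was proved by Kahn, Narayanan and Park \cite{KNP}, after earlier bounds in \cite{KO,NS,FSST}. Dudek and Frieze \cite{DF} showed that the threshold for tight cycles is $1/n$ for $r\ge3$. Up to a logarithmic factor, these thresholds also follow from the general theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}.

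The arguments in \cite{DF,FKNP,KNP,Rio} give no efficient way to find the cycle (see also the recent discussion in \cite{Nen}). Polynomial algorithms for $p$ a factor $n^{\varepsilon}$ above the threshold are due to K\"uhn and Osthus \cite{KO} and to Allen, B\"ottcher, Kohayakawa and Person \cite{ABKP}. Nenadov and \v Skori\'c \cite{NS} came within a polylogarithmic factor. They gave randomized algorithms with running time $n^{O(\log n)}$ which a.a.s.\footnote{Asymptotically almost surely, that is, with probability $1-o(1)$ as $n\to\infty$.} find the $k$th power of a Hamilton cycle if $p^k\ge C\log^8n/n$, and a tight Hamilton cycle if $p\ge C\log^8n/n$. They also asked for polynomial and for deterministic algorithms. For tight cycles, Allen, Koch, Parczyk and Person \cite{AKPP} achieved both, already for $p\ge C\log^3n/n$.

Our aim is a simple proof of the two theorems of Nenadov and \v Skori\'c, algorithms included. One definition covers both. For $2\le r\le k+1$, a \emph{Hamilton $k$-cycle} in an $r$-graph is a cyclic ordering of its vertices in which any $k+1$ consecutive vertices span a complete $r$-graph.

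\begin{theorem}\label{thm:main}
Let $2\le r\le k+1$ be integers and let $\kappa=\binom{k}{r-1}$. There are a constant $C>0$ and a deterministic polynomial time algorithm which, whenever $p^{\kappa}\ge C\log^5n/n$, a.a.s.\ finds a Hamilton $k$-cycle in $\Grnp$.
\end{theorem}

For $r=2$ we have $\kappa=k$ and obtain the $k$th power of a Hamilton cycle. For $r=k+1$ we have $\kappa=1$ and obtain a tight Hamilton cycle. Thus Theorem \ref{thm:main} implies Theorems 1.1 and 1.2 of \cite{NS}, and it answers the two algorithmic questions for powers of cycles as well. The proof quotes only Janson's inequality and Hall's theorem, with the usual algorithm for bipartite matching.

After an overview, we set up terminology in Section \ref{sec:def} and prove the Connecting Lemma in Section \ref{sec:conn}. Absorbers are built in Section \ref{sec:abs}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. Section \ref{sec:remarks} contains a few remarks.

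\subsubsection*{Notation}
Throughout, $k$ and $r$ are fixed, $n$ is sufficiently large, $G\sim\Grnp$, and logarithms have base two. Let $h$ be the smallest odd integer with $h\ge\log n$, and set
\[
q=p^{\kappa},\qquad \ell=2h-2,\qquad m=k\ell .
\]
Then $\log n\le\ell\le m\le 3k\log n$. Juxtaposition of sequences means concatenation, and a sequence is treated as a set where convenient.

Every algorithm below is deterministic and polynomial. It learns about $G$ by \emph{querying} whether an $r$-set is an edge. An $r$-set is \emph{fresh} if it has not been queried yet. Given all answers so far, the fresh sets are edges independently with probability $p$. Probabilities in the lemmas are conditional on these earlier answers.

\subsection{Overview of the proof}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, in the form developed in \cite{ABKP,KO,NS}. First we build a path containing a set $X$, any part of which can be removed without changing the ends of the path. Then we cover the other vertices by a few paths. Finally we join all the paths through $X$, and remove from the first path the vertices used for this.

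The difficulty is to join many prescribed pairs of ends by disjoint paths inside a set $W$. If we take the pairs one at a time, then the unused part of $W$ depends on $G$, and the failure probability for one pair is much too large for a union bound over subsets of $W$. In \cite{NS} this is overcome with $\log n$ rounds, each of which has its own part of $W$ and halves the number of remaining pairs. In \cite{AKPP}, search trees are grown from both ends while the exposed edges are kept under control. We show that taking the pairs one at a time does work: the union bound becomes affordable when it is applied to a high moment of the failure probability. This is the new step, and it is carried out in \eqref{eq:moment} and \eqref{eq:greedy}.

Two further choices shorten the proof. We give each position on a connecting path its own vertex class. This reduces the calculation for Janson's inequality to a few lines and, as in colour-coding \cite{AYZ}, turns the search for a path into a reachability problem. We also allow each link of a connection to point in either direction. The same lemma then builds the absorbers, so they need neither an embedding result nor a density estimate of their own.

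Several ingredients are borrowed. Applying Janson's inequality to many pairs at once, and covering by successive matchings, both come from \cite{NS}. Our absorber is a variant of the one in \cite{NS}, which goes back to \cite{FNNPS,KO}; absorbers of polylogarithmic size were introduced by Montgomery \cite{Mon}. Our alternating chains are the spike paths of \cite{AKPP} in different notation, and that paper also avoids multiple exposure by spacing out leftover vertices, as we do in Section \ref{sec:main}. Reading a moment as a probability for independent samples is familiar from dependent random choice \cite{FS}.

\section{Definitions of paths, blocks and chains}\label{sec:def}

\begin{itemize}
\item A \textbf{path} is a sequence of distinct vertices in which any $r$ vertices whose positions differ by at most $k$ form an edge.

\item A \textbf{block} is a path with exactly $k$ vertices. A path goes \emph{from} the block formed by its first $k$ vertices \emph{to} the block formed by its last $k$ vertices. For disjoint blocks $\ba,\bb$ we write $\ba\to\bb$, or equivalently $\bb\leftarrow\ba$, if $\ba\bb$ is a path.

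\item A \textbf{chain} from $\ba$ to $\bb$ with \emph{pattern} $\sigma\in\{\to,\leftarrow\}^{\ell+1}$ is a sequence of disjoint blocks $\ba=\bc_0,\bc_1,\dots,\bc_{\ell+1}=\bb$ such that, for each $j\in[\ell+1]$, we have $\bc_{j-1}\to\bc_j$ or $\bc_{j-1}\leftarrow\bc_j$ as prescribed by $\sigma_j$. Its \emph{inner vertices} are the $m$ vertices of $\bc_1\cdots\bc_\ell$, numbered in this order.
\end{itemize}

Paths can be glued along blocks. If a path to $\bb$ and a path from $\bb$ share no other vertex, then together they form a path, because any $k+1$ consecutive vertices lie in one of the two. In particular, a chain with pattern $(\to,\dots,\to)$ is a path from $\ba$ to $\bb$. We call this pattern \emph{straight}.

\section{Connecting Lemma}\label{sec:conn}

Set $K=9\cdot2^k(1+2^k\kappa)$.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
Let $s$ be an integer with $sq\ge Km^2$, let $W\subseteq[n]$ have size $2ms$, and let $\sigma$ be a pattern. Suppose we are given at most $s$ pairs of blocks $(\ba_i,\bb_i)$, all these blocks being disjoint from each other and from $W$. Suppose that all $r$-subsets of $W\cup\bigcup_i(\ba_i\cup\bb_i)$ which meet $W$ are fresh.

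Then an algorithm querying only these sets finds, with probability at least $1-1/n$, disjoint chains with pattern $\sigma$, one from $\ba_i$ to $\bb_i$ for each $i$, whose inner vertices lie in $W$.
\end{lemma}

In the analysis we may assume that there are exactly $s$ pairs: add dummy pairs on new vertices, with their own independent random edges, and treat them last. Split $W$ into classes $W_1,\dots,W_m$ of size $2s$. A \emph{selection} is a sequence $\cV=(V_1,\dots,V_m)$ with $V_z\subseteq W_z$ and $|V_z|=s$ for all $z\in[m]$. There are at most $2^{|W|}=4^{ms}$ selections. A pair $(\ba_i,\bb_i)$ \emph{fails in} $\cV$ if there is no chain from $\ba_i$ to $\bb_i$ with pattern $\sigma$ whose $z$th inner vertex lies in $V_z$ for every $z$.

\begin{claim}\label{cl:janson}
For each fixed selection $\cV$, the probability that all $s$ pairs fail in $\cV$ is at most $16^{-ms}$.
\end{claim}

We prove the claim in Section \ref{sec:janson}, after seeing how it implies the lemma.

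\begin{proof}[Proof of Lemma \ref{lem:conn}]
Treat the pairs in order. Each chain takes one vertex from each class, so every class always has at least $s$ unused vertices. At step $i$, let $\cV_i$ consist of the first $s$ unused vertices of each class. If $(\ba_i,\bb_i)$ fails in $\cV_i$, stop. Otherwise take a chain for this pair in $\cV_i$ and continue.

To carry out a step, list the at most $n^k$ blocks which $\cV_i$ allows as $\bc_j$, and determine for $j=1,2,\dots,\ell+1$ which of them can be reached from $\ba_i$ following $\sigma$. Blocks for different $j$ are automatically disjoint, so this finds a chain, if there is one, in time $O(\ell n^{2k})$.

Let $G_i$ be the set of edges inside $W\cup\ba_i\cup\bb_i$ which meet both $W$ and $\ba_i\cup\bb_i$. Then $G[W],G_1,\dots,G_s$ are independent, and whether the $i$th pair fails in a fixed selection depends only on $G[W]$ and $G_i$. Define
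\[
f_{\cV}=\Pr\big[(\ba_i,\bb_i)\text{ fails in }\cV\ \big|\ G[W]\big].
\]
This is a function of $G[W]$, and by symmetry it is the same for every $i$. Given $G[W]$, the pairs fail in $\cV$ independently. Hence, by Claim \ref{cl:janson},
\begin{equation}\label{eq:moment}
\E\big[f_{\cV}^{\,s}\big]=\Pr[\text{all $s$ pairs fail in }\cV]\le16^{-ms}.
\end{equation}
Whether step $i$ is reached, and if so the selection $\cV_i$, are determined by $G[W],G_1,\dots,G_{i-1}$. Conditional on these, the step fails with probability $f_{\cV_i}\le\max_{\cV}f_{\cV}$. By Jensen's inequality and \eqref{eq:moment}, the probability that we stop at step $i$ is therefore at most
\begin{equation}\label{eq:greedy}
\E\Big[\max_{\cV}f_{\cV}\Big]\le\Big(\sum_{\cV}\E\big[f_{\cV}^{\,s}\big]\Big)^{1/s}\le\big(4^{ms}\,16^{-ms}\big)^{1/s}=4^{-m}\le n^{-2}.
\end{equation}
There are $s\le n$ steps, and the lemma follows.
\end{proof}

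\subsection{Proof of Claim \ref{cl:janson}}\label{sec:janson}

We use Janson's inequality in the following form \cite[Theorem 2.18(ii)]{JLR}.

\begin{theorem}[Janson's inequality]\label{thm:janson}
Let $(E_\alpha)$ be a finite family of non-empty subsets of a finite set, and keep each element of that set independently with probability $p$. Put
\[
\mu=\sum_\alpha p^{|E_\alpha|},\qquad
\delta=\sum_{(\alpha,\beta)\colon E_\alpha\cap E_\beta\ne\emptyset}p^{|E_\alpha\cup E_\beta|},
\]
where the second sum is over ordered pairs and includes $\alpha=\beta$. Then the probability that no $E_\alpha$ is kept entirely is at most $\exp(-\mu^2/\delta)$.
\end{theorem}

\begin{proof}[Proof of Claim \ref{cl:janson}]
Let $F$ be the $r$-graph formed by the edges required in a chain $\bc_0,\dots,\bc_{\ell+1}$ with pattern $\sigma$, except those inside $\bc_0$ or inside $\bc_{\ell+1}$. Identify its inner vertices with $[m]$, and note that every edge of $F$ meets $[m]$. For $J\subseteq[m]$, let $e(J)$ and $e^+(J)$ count the edges of $F$ inside $J$ and inside $J\cup\bc_0\cup\bc_{\ell+1}$, respectively. We first show that, for non-empty $J$,
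\begin{equation}\label{eq:sparse}
e(J)\le\kappa(|J|-1)\qquad\text{and}\qquad p^{-e^+(J)}\le(2^k/q)^{|J|}.
\end{equation}

Consider an edge of $F$, and let $\bc_j$ be the last block it meets. The edge belongs to the path formed by $\bc_{j-1}$ and $\bc_j$. Walk along this path starting from the $\bc_{j-1}$ end, and charge the edge to the last of its vertices, which lies in $\bc_j$. The other $r-1$ vertices are among the $k$ visited just before, so every vertex is charged at most $\kappa$ times. Call this \emph{charging to the right}, and define charging to the left symmetrically.

In the first block which meets $J$, the first vertex of $J$ on the walk is charged for no edge inside $J$. This gives the first inequality. For the second, suppose that $J$ misses one of $\bc_1,\dots,\bc_\ell$. No edge jumps over this block. Among the edges counted by $e^+(J)$, charge those before it to the right and those after it to the left. Only vertices of $J$ are charged, so $e^+(J)\le\kappa|J|$, which suffices. If instead $J$ meets all of $\bc_1,\dots,\bc_\ell$, then charging to the right gives $e^+(J)\le\kappa(|J|+k)$. This also suffices, as $q\ge1/s\ge1/n$ and $|J|\ge\ell\ge\log n$ imply $q^{-k}\le2^{k|J|}$. Thus \eqref{eq:sparse} holds.

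For $\alpha=(i,w_1,\dots,w_m)\in[s]\times V_1\times\dots\times V_m$, let $E_\alpha$ be the image of $E(F)$ under the map $\bc_0\mapsto\ba_i$, $\bc_{\ell+1}\mapsto\bb_i$, $z\mapsto w_z$. All pairs fail in $\cV$ exactly when $G$ contains no $E_\alpha$. In Theorem \ref{thm:janson}, the ratio $\delta/\mu^2$ is the expectation of
\[
p^{-|E_\alpha\cap E_\beta|}\cdot\mathbf 1[E_\alpha\cap E_\beta\ne\emptyset]
\]
for independent and uniformly random $\alpha=(i,w_1,\dots,w_m)$ and $\beta=(i',w_1',\dots,w_m')$. The set $\{z\colon w_z=w'_z\}$ equals a given $J$ with probability at most $s^{-|J|}$. In that case $|E_\alpha\cap E_\beta|$ equals $e^+(J)$ if $i=i'$, which has probability $1/s$, and $e(J)$ otherwise. Writing $y=2^k/(sq)$, we obtain from \eqref{eq:sparse} that
\[
\frac{\delta}{\mu^2}\le\frac1s\sum_{J\ne\emptyset}y^{|J|}+q\sum_{J\colon e(J)>0}y^{|J|}.
\]
We have $y\le2^k/(Km^2)\le1/m$, so $(1+y)^m\le3$. Each $J$ in the first sum contains one of $m$ vertices, so that sum is at most $my(1+y)^m\le3my$. Each $J$ in the second sum contains one of at most $\kappa m$ edges, of size $r\ge2$, so that sum is at most $3\kappa my^2$. As $qy=2^k/s$, we conclude that
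\[
\frac{\delta}{\mu^2}\le\frac{3my}{s}\,(1+2^k\kappa)\le\frac{3\cdot2^k(1+2^k\kappa)}{Kms}=\frac1{3ms}.
\]
Janson's inequality now gives the bound $e^{-3ms}\le16^{-ms}$.
\end{proof}

\section{Absorbers}\label{sec:abs}

\begin{definition}[Absorber]
Let $\ba,\bb$ be disjoint blocks. A vertex set $A\supseteq X$ is an \emph{$(\ba,\bb,X)$-absorber} if, for each $X'\subseteq X$, some path from $\ba$ to $\bb$ has vertex set $A\setminus X'$.
\end{definition}

In our construction this path can be written down directly from $X'$.

\begin{lemma}\label{lem:abs}
Let $t$ be an integer with $tq\ge Km^2$, and let $X,Y,W\subseteq[n]$ be disjoint sets of sizes $t$, $2kt$ and $2m(h+1)t$. If all $r$-sets are fresh, then an algorithm a.a.s.\ finds an $(\ba,\bb,X)$-absorber $A$ with
\[
X\cup Y\subseteq A\subseteq X\cup Y\cup W\qquad\text{and}\qquad\ba,\bb\subseteq W.
\]
It queries only subsets of $X\cup Y\cup W$, and every queried set which meets $X$ also meets $Y$.
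\end{lemma}

\subsection{Proof of Lemma \ref{lem:abs}}

We start with the matching argument from \cite[Section 5]{NS}. It is used here to put each $x\in X$ in the middle of a short path, and again in Section \ref{sec:main}.

\begin{claim}\label{cl:cover}
Let $sq\ge10\log n$, and let $L_1,\dots,L_d\subseteq[n]$, $d\ge2$, be disjoint sets (\emph{layers}) of size $s$, except that $L_d$ may be smaller. Suppose that every $r$-set whose vertices lie in distinct layers, with indices differing by at most $k$, is fresh. Then an algorithm querying only these sets a.a.s.\ partitions $L_1\cup\dots\cup L_d$ into $s$ paths, such that the $j$th vertex of each path lies in $L_j$.
\end{claim}

\begin{proof}
Begin with the vertices of $L_1$ as one-vertex paths. Having covered $L_1,\dots,L_{j-1}$, join a current path $Q$ to a vertex $v\in L_j$ if $Qv$ is a path. This asks for at most $\kappa$ fresh sets to be edges, and different pairs $(Q,v)$ involve different sets. So we obtain a bipartite graph whose edges appear independently with probability at least $q$. We extend the paths along a matching which covers $L_j$.

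If there is no such matching then, by Hall's theorem, for some $a\in[s]$ there are $a$ vertices and $s+1-a$ paths with no edge between them. This has probability at most
\[
\sum_{a=1}^{s}\binom sa\binom s{a-1}(1-q)^{a(s+1-a)}\le2\sum_{a\ge1}\big(s^2e^{-qs/2}\big)^a\le4n^{-3},
\]
where we used the symmetry $a\leftrightarrow s+1-a$ to restrict to $a\le(s+1)/2$. A union bound over the at most $n$ layers completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:abs}]
Split $W$ into sets $W'$ and $W''$ of sizes $2mt$ and $2mht$. For each $x\in X$ we find blocks $\bu_i=\bu_i(x)$ and $\bv_i=\bv_i(x)$, with indices modulo $h$, and then join them by paths (see Figure \ref{fig:abs}).

\begin{enumerate}
\item Apply Claim \ref{cl:cover} to $X\cup Y$, split into $2k+1$ layers of size $t$ with $X$ as the middle layer. For each $x\in X$ this gives a path, which we write as $\bv_1\,x\,\bu_2$.

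\item Apply Lemma \ref{lem:conn} in $W'$, with $s=t$, to find for each $x$ an alternating chain from $\bu_2$ to $\bv_1$. Name its $\ell+2=2h$ blocks as follows:
\[
\bu_2\leftarrow\bv_3\to\bu_4\leftarrow\bv_5\to\cdots\to\bu_{2h}\leftarrow\bv_{2h+1}=\bv_1 .
\]
As $h$ is odd, each $\bu_i$ and each $\bv_i$ occurs exactly once. We have $\bv_i\to\bu_{i-1}$ for all $i$, and $\bv_i\to\bu_{i+1}$ for all $i\ne1$.

\item Apply Lemma \ref{lem:conn} in $W''$, with $s=ht$ and the straight pattern, to find the following $ht-1$ paths: a path $P_i=P_i(x)$ from $\bu_i$ to $\bv_i$ for each $x\in X$ and $1\le i\le h-1$, and a path from $\bu_0(x)$ to $\bv_0(x')$ whenever $x'$ is the next element of $X$ after $x$.
\end{enumerate}

The sets queried in the first step lie in $X\cup Y$ and meet $Y$. Those in the second lie in $Y\cup W'$ and meet $W'$, and those in the third lie in $Y\cup W$ and meet $W''$. Hence each step has the fresh sets it needs and succeeds a.a.s., and the assertion about queries holds.

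For each $x\in X$, both
\[
\bv_0\,P_1\,x\,P_2\cdots P_{h-1}\,\bu_0
\qquad\text{and}\qquad
\bv_0\,P_{h-1}\cdots P_2\,P_1\,\bu_0
\]
are paths from $\bv_0$ to $\bu_0$, and their vertex sets differ only in $x$. Given $X'\subseteq X$, take the second path for $x\in X'$ and the first for $x\notin X'$, and glue them together using the paths from $\bu_0(x)$ to $\bv_0(x')$. Thus the set $A$ of all vertices used in the three steps is an $(\ba,\bb,X)$-absorber with $\ba=\bv_0(\min X)$ and $\bb=\bu_0(\max X)$. Since $h\ge3$, neither $\bu_0$ nor $\bv_0$ is an end of the alternating chain, so $\ba,\bb\subseteq W'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \i/\a/\b in {2/72/252,4/0/180,1/288/108,3/216/36,0/144/324}{
  \node (u\i) at (\a:2.2) {$\bu_{\i}$};
  \node (v\i) at (\b:2.2) {$\bv_{\i}$};
}
\node (x) at (90:2.9) {$x$};
\foreach \i/\j in {3/2,3/4,0/4,0/1,2/1,2/3,4/3,4/0,1/0}{\draw[->,thick] (v\i) -- (u\j);}
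\draw[->,thick] (v1) -- (x);
\draw[->,thick] (x) -- (u2);
\foreach \i in {1,2,3,4}{\draw[->,dashed] (u\i) -- (v\i);}
\end{tikzpicture}
\caption{The part of the absorber belonging to $x$, for $h=5$. The dashed arrows are the paths $P_1,\dots,P_4$. There are two routes from $\bv_0$ to $\bu_0$ through all the blocks, and exactly one of them visits $x$.}
\label{fig:abs}
\end{figure}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=\lfloor n/(60km^3)\rfloor$ and $t=2ms$. Since $q\ge C\log^5n/n$ and $m\le3k\log n$, we have $sq\ge Km^2$ if $C$ is large enough. Fix a partition $[n]=X\cup Y\cup W\cup U$ in which $X,Y,W$ have the sizes required by Lemma \ref{lem:abs}. This is possible because
\[
|X\cup Y\cup W|\le3m^2t=6m^3s\le\frac{n}{10k}.
\]
Each of the following three steps succeeds a.a.s.

First, find an $(\ba,\bb,X)$-absorber $A$ by Lemma \ref{lem:abs}. The vertices outside $A$ are those of $U$ and of $R=W\setminus A$.

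Next, split $U\cup R$ into layers of size $s-1$, the last possibly smaller, placing the vertices of $R$ only in layers whose index is divisible by $k+1$. There is room, as these layers hold at least $|U|/(k+1)-s\ge n/(10k)\ge|R|$ vertices. An $r$-set of the kind considered in Claim \ref{cl:cover} has at most one vertex in $R$, so it meets $U$ and is fresh. The claim partitions $U\cup R$ into paths $Q_1,\dots,Q_{s-1}$, each with at least $\lfloor|U|/s\rfloor\ge2k$ vertices. Say that $Q_i$ goes from $\ba_i$ to $\bb_i$.

Finally, apply Lemma \ref{lem:conn} in $X$, which has size $2ms$, with the straight pattern and the $s$ pairs
\[
(\bb,\ba_1),\ (\bb_1,\ba_2),\ \dots,\ (\bb_{s-2},\ba_{s-1}),\ (\bb_{s-1},\ba).
\]
All these blocks lie in $W\cup U$. The relevant $r$-sets therefore meet $X$ and avoid $Y$, so neither earlier step has queried them. The resulting paths join $Q_1,\dots,Q_{s-1}$ into one path from $\bb$ to $\ba$, with vertex set $\ba\cup\bb\cup U\cup R\cup X'$ for some $X'\subseteq X$. The absorber provides a path from $\ba$ to $\bb$ with vertex set $A\setminus X'$. These two paths cover $[n]$ and meet exactly in $\ba$ and $\bb$, so gluing them at both ends gives a Hamilton $k$-cycle.
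\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The algorithm does not need to know $p$. Each of the three applications of the Connecting Lemma takes time $O(n^{2k+1})$, and the matchings take time $O(n^3)$ in total.

Of the five logarithms in Theorem \ref{thm:main}, two come from the condition $sq\ge Km^2$, one from the length of the connections through $X$, and two from the number of vertices spent on each $x\in X$. We have not tried to reduce this number, and for tight cycles the exponent $3$ of \cite{AKPP} remains better. It would be interesting to know whether, for $k\ge2$, a polynomial algorithm can find Hamilton $k$-cycles when $p$ is only a constant factor above the threshold.

\begin{thebibliography}{99}

\bibitem{ABKP} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and Y.~Person. Tight Hamilton cycles in random hypergraphs. \emph{Random Structures Algorithms} 46 (2015), 446--465.

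\bibitem{AKPP} P.~Allen, C.~Koch, O.~Parczyk and Y.~Person. Finding tight Hamilton cycles in random hypergraphs faster. \emph{Combin. Probab. Comput.} 30 (2021), 239--257. arXiv:1710.08988.

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM} 42 (1995), 844--856.

\bibitem{DF} A.~Dudek and A.~Frieze. Tight Hamilton cycles in random uniform hypergraphs. \emph{Random Structures Algorithms} 42 (2013), 374--385.

\bibitem{FNNPS} A.~Ferber, R.~Nenadov, A.~Noever, U.~Peter and N.~\v Skori\'c. Robust Hamiltonicity of random directed graphs. \emph{J. Combin. Theory Ser. B} 126 (2017), 1--23.

\bibitem{FSST} M.~Fischer, N.~\v Skori\'c, A.~Steger and M.~Truji\'c. Triangle resilience of the square of a Hamilton cycle in random graphs. \emph{J. Combin. Theory Ser. B} 152 (2022), 171--220.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38 (2011), 68--99.

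\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KNP} J.~Kahn, B.~Narayanan and J.~Park. The threshold for the square of a Hamilton cycle. \emph{Proc. Amer. Math. Soc.} 149 (2021), 3201--3208.

\bibitem{KO} D.~K\"uhn and D.~Osthus. On P\'osa's conjecture for random graphs. \emph{SIAM J. Discrete Math.} 26 (2012), 1440--1457.

\bibitem{Mon} R.~Montgomery. Embedding bounded degree spanning trees in random graphs. arXiv:1405.6559, 2014.

\bibitem{Nen} R.~Nenadov. Probabilistic and game thresholds. arXiv:2610.30730, 2026.

\bibitem{NS} R.~Nenadov and N.~\v Skori\'c. Powers of Hamilton cycles in random graphs and tight Hamilton cycles in random hypergraphs. \emph{Random Structures Algorithms} 54 (2019), 187--208. arXiv:1601.04034.

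\bibitem{Rio} O.~Riordan. Spanning subgraphs of random graphs. \emph{Combin. Probab. Comput.} 9 (2000), 125--148.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
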